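\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\wh{\widehat}
\def\wt{\widetilde}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\1{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fl}{\underline{f}_i}
\newcommand{\bd}{\bar\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\title[Gaussian copula classification: a short proof]{A short proof of the
excess risk bound for semiparametric Gaussian copula classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
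Zhao and Wegkamp bounded the excess risk of a sparse plug-in rule that
separates two high-dimensional distributions with a common Gaussian copula and
unknown marginals. We give a short proof of their theorem, with the same
tuning parameters, assumptions and exceptional set, and with explicit
constants. Bernstein's inequality shows that each marginal estimate has a small
error relative to the larger of its target and a fixed floor. Once this holds,
the behavior of all the thresholding steps follows deterministically. We also
prove the precision matrix bound that the original argument imports.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let $(X,Y)\in\RR^d\times\{0,1\}$ with $\PP(Y=0)=\PP(Y=1)=1/2$, and let $f^y$ be
the density of $X$ given $Y=y$. Put $L=\log(f^0/f^1)$. The Bayes rule is
$\delta^*=\1\{L\le0\}$. A rule $\wh\delta_n$, trained on data independent of
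$(X,Y)$, is judged by its excess risk
\[
\mathcal E(\wh\delta_n)=\PP(\wh\delta_n(X)\ne Y)-\PP(\delta^*(X)\ne Y).
\]

Lin and Jeon \cite{LJ} extended linear discriminant analysis by assuming that
one coordinatewise increasing map makes both classes Gaussian with a common
covariance. Sparse versions of their method were studied by Han, Zhao and Liu
\cite{HZL} and by Mai and Zou \cite{MZ}. Zhao and Wegkamp \cite{ZW} allowed each
class its own map, so that the classes share only a Gaussian copula. Their main
result, \cite[Theorem~2.12]{ZW}, bounds the excess risk of a thresholded
estimator of $L$ and gives fast rates under a margin condition of the type used
in \cite{AT}. That theorem is our subject. We know of no proof of it other than
the original one.

\subsection{Limitation of the existing proof}

The argument in \cite{ZW} is long for three reasons. First, its deviation
inequality for the estimated normal scores passes through a weighted uniform
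bound for the empirical process \cite[Chapter~11]{SW}. Second, the estimator
contains four tests, whose error probabilities are computed separately for
active coordinates, for null coordinates in the tails, and for null coordinates
in the bulk. Third, the resulting events are carried through a chain of support
recovery and estimation theorems. In addition, the bound for the precision
matrix is taken over, in modified form, from \cite{ZL}.

\subsection{Proposed argument}

Write $F_{i|y}$ and $f_{i|y}$ for the distribution function and density of
$X_i$ in class $y$, and $F_i$, $f_i$ for their averages over $y$. Let $\Sigma$
be the copula correlation matrix and $\Omega=\Sigma^{-1}$. Define
\[
\alpha_{i|y}=\Phi^{-1}\circ F_{i|y},\quad
\alpha_y(x)=(\alpha_{i|y}(x_i))_{i\le d},\quad
\Delta\alpha=\alpha_0-\alpha_1,\quad \beta^*=(\Omega-I_d)\Delta\alpha,
\]
and $\Delta\log f_i=\log f_{i|0}-\log f_{i|1}$. The Gaussian copula density at
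$(\Phi(z_i))_{i\le d}$ is the $N(0,\Sigma)$ density at $z$ divided by
$\prod_i\phi(z_i)$. Hence
\[
f^y(x)=(\det\Sigma)^{-1/2}
\exp\{-\tfrac12\alpha_y(x)^T(\Omega-I_d)\alpha_y(x)\}\prod_{i}f_{i|y}(x_i),
\]
and, since $\Omega$ is symmetric,
\begin{equation}\label{eq:L}
L(x)=-\tfrac12(\alpha_0(x)+\alpha_1(x))^T\beta^*(x)+\sum_{i}\Delta\log f_i(x_i).
\end{equation}
Following \cite{ZW}, we call the two terms the copula part and the naive Bayes
part.

The marginal quantities to be estimated are $F_{i|y}$, $1-F_{i|y}$ and
$f_{i|y}$. For each such quantity $p$ we prove a single estimate, of the form
\begin{equation}\label{eq:floor}
|\wh p-p|<\delta\max\{p,\text{floor}\}.
\end{equation}
Below the floor, \eqref{eq:floor} says that $\wh p$ is small. Above it,
\eqref{eq:floor} bounds the relative error, and relative errors control log
ratios. Indeed, if $p_y>0$ and $|\wh p_y-p_y|\le\delta p_y$ for $y=0,1$, with
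$\delta<1$, then
\begin{equation}\label{eq:ratio}
\Big|\log\frac{\wh p_0}{\wh p_1}-\log\frac{p_0}{p_1}\Big|
\le\theta(\delta):=\log\frac{1+\delta}{1-\delta}\le\frac{2\delta}{1-\delta}.
\end{equation}
Each of the four tests asks either whether an estimate is small or whether a log
ratio is small. So no test needs a probability calculation of its own. The same
relative errors also control the normal scores, by the mean value theorem.

The estimator and the decomposition \eqref{eq:L} are due to \cite{ZW}, where
the derivative bound for $\Phi^{-1}$ and the variance bound for kernel
estimators that we use also appear. The passage from a pointwise bound to the
excess risk is the usual one \cite{DGL,AT}. For the precision matrix we use the
familiar cone argument for Dantzig-type programs \cite{CT,BRT}; compare
\cite{CLL,ZL}. The simplification comes from organizing the proof around
\eqref{eq:floor}. No result of \cite{ZW} or \cite{ZL} is assumed.

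\subsection{Outline of the paper}

Section~\ref{sec:rule} defines the rule and states the main result,
Theorem~\ref{thm:main}. Sections~\ref{sec:cop} and~\ref{sec:nb} give the
estimates for the two parts of \eqref{eq:L}. The proofs are in
Sections~\ref{sec:pf2}--\ref{sec:pf4}.

\subsection{Conventions and quoted facts}

The training data are independent observations $X^{y,1},\dots,X^{y,n}$ from
each class $y$. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row
sum and $\|\cdot\|_{\max}$ the largest absolute entry. For $u\in[0,1]$ we put
$\la u\ra=\min\{u,1-u\}$. Points $x$ with $F_i(x_i)\in\{0,1\}$ or $f_i(x_i)=0$
for some $i$ form a null set for $X$, and we discard them.

We use one concentration inequality. Let $U$ be a $U$-statistic of order $m$ in
$n$ i.i.d.\ observations, whose symmetric kernel $\xi$ satisfies
$\Var\xi\le\sigma^2$ and $|\xi-\EE\xi|\le b$. (For $m=1$, $U$ is a sample mean.)
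Hoeffding's version of Bernstein's inequality \cite{Hoeffding},
\cite[Section~5.6]{Serfling} bounds $\PP(|U-\EE\xi|\ge t)$ by
$2\exp\{-\lfloor n/m\rfloor t^2/(2\sigma^2+2bt/3)\}$. In particular,
\begin{equation}\label{eq:bern}
\PP(|U-\EE\xi|\ge t)\le2\exp\Big(-\frac{\lfloor n/m\rfloor t^2}{3\sigma^2}\Big)
\qquad\text{if } 0<bt\le\tfrac32\sigma^2 .
\end{equation}
We also use the standard normal tail bounds
\begin{equation}\label{eq:tail}
\frac{z\phi(z)}{1+z^2}\le\Phi(-z)\le\tfrac12e^{-z^2/2},\qquad z\ge0.
\end{equation}
Finally, Kendall's tau $\wh\tau_m$ of $m$ independent bivariate normal pairs with
correlation $\rho$ has mean $\frac2\pi\arcsin\rho$ and variance
\begin{equation}\label{eq:esscher}
\Var\wh\tau_m=\frac{2}{m(m-1)}\Big[1-\frac4{\pi^2}\arcsin^2\rho
+2(m-2)\Big(\frac19-\frac4{\pi^2}\arcsin^2\frac\rho2\Big)\Big].
\end{equation}
These formulas are due to Esscher \cite{Esscher}; see \cite[Lemma~2]{XHHZ}.

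\section{Construction and performance of the empirical decision rule}
\label{sec:rule}

The construction below is that of \cite[Section~2]{ZW}, in more compact
notation. Fix $0<\gamma<2$ and put
\begin{gather*}
q=n^{-\gamma/2},\qquad r_n=(\log n)^{3/4}n^{-(1/2-\gamma/4)},\qquad
\epsilon=(6\pi\sqrt{2\pi})^{1/2}\gamma^{3/4}r_n,\\
a_n=\sqrt{\gamma\log n},\qquad g_n=\frac{\phi(a_n)}{2a_n},\qquad g=g_{2n},\qquad
\bd_m=\Big(\frac{3\log(m/q)}{ng}\Big)^{1/2}\quad(m=1,d).
\end{gather*}

\subsection{Sparsity in the problem}

For $x\in\RR^d$ let
\begin{gather*}
S_x''=\{i:F_{i|0}(x_i)\ne F_{i|1}(x_i)\},\qquad
S_x^f=\{i:f_{i|0}(x_i)\ne f_{i|1}(x_i)\},\\
S_x'=\{i:[\Omega-I_d]_{ik}\ne0\text{ for some }k\in S_x''\},
\end{gather*}
with cardinalities $s_x''$, $s_x^f$ and $s_x'$. Thus $\Delta\alpha(x)$ is
supported on $S_x''$, and $\beta^*(x)$ vanishes off $S_x'$.

\subsection{Estimation of the copula part}

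\subsubsection{The vector $\Delta\alpha$}

Let $\wh F_{i|y}$ be the empirical distribution function of coordinate $i$ in
class $y$. Put $\wh F_i=(\wh F_{i|0}+\wh F_{i|1})/2$ and
$\wh\alpha_{i|y}=\Phi^{-1}\circ\wh F_{i|y}$, and let
\[
D(u,v)=\max\Big\{\Big|\log\frac uv\Big|,\Big|\log\frac{1-u}{1-v}\Big|\Big\}.
\]
We set $\wt\Delta\alpha_i(t)=0$ if at least one of the conditions
\begin{equation}\label{eq:testF}
\la\wh F_i(t)\ra\le4g,\qquad\quad
D(\wh F_{i|0}(t),\wh F_{i|1}(t))\le\theta(\bd_d)
\end{equation}
holds, and $\wt\Delta\alpha_i(t)=\wh\alpha_{i|0}(t)-\wh\alpha_{i|1}(t)$
otherwise. The vectors $\wh\alpha_y(x)$ and $\wt\Delta\alpha(x)$ are formed
coordinatewise.

\subsubsection{The matrix $\Omega$}

Let $\wh T^y$ be the matrix of Kendall's tau statistics in class $y$,
\[
\wh T^y_{k\ell}=\binom n2^{-1}\sum_{j<j'}
\sgn\big((X^{y,j}_k-X^{y,j'}_k)(X^{y,j}_\ell-X^{y,j'}_\ell)\big).
\]
With the sine acting entrywise, put
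\[
\wh\Sigma=\frac12\sum_y\sin\Big(\frac\pi2\wh T^y\Big),\qquad
\lambda=2\sqrt{\frac{\log(2d^2/q)}n}.
\]
For each $j\le d$ solve the calibrated program of \cite{ZL},
\begin{equation}\label{eq:lp}
\min_{\omega\in\RR^d,\;w\in\RR}\ \|\omega\|_{\ell_1}+cw\quad\text{subject to}\quad
\|\wh\Sigma\omega-e_j\|_{\ell_\infty}\le\lambda w,\quad\|\omega\|_{\ell_1}\le w,
\end{equation}
where $c\in(0,1]$ is a fixed numerical constant. Let $\wh\Omega'$ have the
solutions as its rows, and let $\wh\Omega$ be a symmetric matrix nearest to
$\wh\Omega'$ in $\|\cdot\|_\infty$. (We use rows because $\|\cdot\|_\infty$ is
then the norm that \eqref{eq:lp} controls.)

Put $J_2=8(1+1/c)$ and choose $\tau_n\ge J_2\kappa Ms\lambda$, with
$\kappa,M,s$ as in Assumption~\ref{ass:Omega}. The matrix $\wt\Omega$ keeps the
off-diagonal entries of $\wh\Omega$ that exceed $\tau_n$ in absolute value and
the diagonal entries that exceed $1+\tau_n$. Its other entries are those of
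$I_d$. We estimate $\beta^*$ by $\wh\beta=(\wt\Omega-I_d)\wt\Delta\alpha$.

\subsection{Estimation of the naive Bayes part}

\subsubsection{Kernels, bandwidths and floors}\label{sec:tuning}

Let
\[
\wh f_{i|y}(t)=\frac1{nh_i}\sum_{j=1}^nK_i\Big(\frac{X_i^{y,j}-t}{h_i}\Big),
\qquad \wh f_i=(\wh f_{i|0}+\wh f_{i|1})/2 .
\]
The kernel $K_i$ is taken from a sequence $K^{(l)}$ of bounded kernels of order
$l$ supported on $[-1,1]$, with $\|K^{(l)}\|_{L^2}^2\le l$ and
$\|K^{(l)}\|_{L^\infty}\le C_Kl^{3/2}$ for $l\ge1$. The Legendre kernels of
\cite[Proposition~1.3]{Tsybakov} are an example. Each coordinate is assumed to
be of one of two types, and the type determines $K_i$, $h_i$ and a floor $\fl$.

\emph{H\"older type.} Let $l$ be the largest integer strictly below $\nu_i>0$.
Both densities have an $l$th derivative that is H\"older continuous with
exponent $\nu_i-l$ and constant $Q_i$. With a fixed constant $c_+>2$, take
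$K_i=K^{(l)}$ and
\begin{gather*}
C_i=\Big(\frac{l!}{2c_+Q_i\|K_i\|_{L^\infty}}\Big)^{1/\nu_i},\qquad
h_i=C_i(\epsilon\fl)^{1/\nu_i},\\
\fl=\bigg(\frac{J\max\{3\epsilon\|K_i\|_{L^\infty},\|K_i\|_{L^2}^2\}\log n}
{C_i\,n\,r_n^{2+1/\nu_i}}\bigg)^{\nu_i/(\nu_i+1)}.
\end{gather*}

\emph{Super-smooth type.} Both densities are continuous, and there are constants
$c_l\to0$ such that their estimators with kernel $K^{(l)}$ and bandwidth $h$
have absolute bias at most $c_lh^l$, for all $l$, $h$ and $t$. With
$0<H_i\le\gamma^{-1/2}\log2$, take
\[
K_i=K^{(\lceil\log n\rceil)},\qquad h_i=H_i(\log n)^{-1/2},\qquad
\fl=JH_i^{-1}q\log n .
\]

In both cases $J$ is a sufficiently large constant. It depends only on $\gamma$,
on $C_d$ from Assumption~\ref{ass:d}, and in the H\"older case on $\nu_i$.

\subsubsection{Thresholding}

We set $\wt\Delta\log f_i(t)=0$ if at least one of the conditions
\begin{equation}\label{eq:testf}
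\wh f_i(t)\le3\fl,\qquad\quad
|\log\wh f_{i|0}(t)-\log\wh f_{i|1}(t)|\le\frac{2\epsilon}{1-\epsilon}
\end{equation}
holds, and $\wt\Delta\log f_i(t)=\log\wh f_{i|0}(t)-\log\wh f_{i|1}(t)$
otherwise.

\subsection{Performance of the rule, and discussion}

Define
\begin{equation}\label{eq:rule}
\wh L(x)=-\tfrac12(\wh\alpha_0(x)+\wh\alpha_1(x))^T\wh\beta(x)
+\sum_i\wt\Delta\log f_i(x_i),\qquad \wh\delta_n=\1\{\wh L\le0\}.
\end{equation}
Coordinates with $\wh\beta_i(x)=0$ are omitted from the inner product. If
$\wh L(x)$ is undefined, the rule may return either label.

Formula \eqref{eq:rule} corrects two misprints in \cite{ZW}. There the factor
$-1/2$ of \eqref{eq:L} is missing from the estimator, and the label $1$ is
assigned when $\wh L\ge0$. Both corrections are needed for the rule to
approximate $\delta^*$.

\subsubsection{The assumptions}

\begin{assumption}\label{ass:Omega}
Each row of $\Omega$ has at most $s$ nonzero entries,
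$\lambda_{\max}(\Omega)\le\kappa$, and $\|\Omega\|_\infty\le M$. Every nonzero
entry of $\Omega-I_d$ exceeds $2\tau_n$ in absolute value.
\end{assumption}

By the Cauchy--Schwarz inequality, $\Omega_{kk}=\Omega_{kk}\Sigma_{kk}\ge1$.
So the diagonal of $\Omega-I_d$ is nonnegative, and $\|\Omega-I_d\|_\infty\le M$.

\begin{assumption}\label{ass:d}
For a constant $C_d$ we have $d\le n^{C_d}$, and
$\kappa s\lambda\sqrt{\log n}=o(\epsilon)$.
\end{assumption}

These two assumptions are in force from now on, and $n$ is taken large enough.
The required size depends on the fixed constants above, on the sequences
$(c_l)$ and on the rate in Assumption~\ref{ass:d}, but not on $x$. In
particular we may assume that $n\ge3$ and
\begin{equation}\label{eq:large}
a_n\ge1,\quad g\ge\frac1n,\quad \bd_1\le\bd_d\le\frac13,\quad
\bd_1\le\epsilon\le\frac1{25},\quad
3J_2\kappa s\lambda\sqrt{\log n}\le\epsilon .
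\end{equation}
Here $\bd_1\le\epsilon$ because
$\bd_1^2/\epsilon^2=(2\pi)^{-1}2^{\gamma/2}\sqrt{\log(2n)/\log n}<1$.

Let $A$ be the set of points $x$ such that, for $y=0,1$:
\begin{itemize}
\item[(A1)] if $i\in S_x''$, then $\la F_{i|y}(x_i)\ra\ge8g$ and
$D(F_{i|0}(x_i),F_{i|1}(x_i))>\theta(\bd_d)+\theta(\bd_1)$;
\item[(A2)] if $i\in S_x'$, then $|\alpha_{i|y}(x_i)|\le a_n$;
\item[(A3)] for all $i$,
$\sup_{|t-x_i|\le h_i}f_{i|y}(t)\le2\max\{f_{i|y}(x_i),\fl\}$;
\item[(A4)] if $i\in S_x^f$, then $f_{i|y}(x_i)\ge3\fl/(1-\epsilon)$.
\end{itemize}
This is the set $A_{n,d,\gamma}$ of \cite{ZW}. All terms of \eqref{eq:L} are
finite on $A$.

\subsubsection{The bound on the excess risk}

With $J_0=96$, put
\[
\Delta(x)=J_0\big[\|\beta^*(x)\|_{\ell_1}+s_x'M\sqrt{\log n}+s_x^f\big]r_n .
\]

\begin{corollary}\label{cor:point}
For every $x\in A$, we have $|\wh L(x)-L(x)|\le\Delta(x)$ with probability at
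least $1-(4s_x'+4s_x''+9)q$.
\end{corollary}

\begin{proof}
Add the errors and the failure probabilities in Corollary~\ref{cor:cop} and
Proposition~\ref{prop:nb} below. The total error is at most
$8\epsilon[\|\beta^*(x)\|_{\ell_1}+s_x'M\sqrt{\log n}+s_x^f]$, and
$\epsilon\le12r_n$ because $\gamma<2$.
\end{proof}

\begin{assumption}[Margin condition]\label{ass:margin}
For some $C_0>0$ and $\alpha\ge0$, and all $t>0$, we have
$\PP(0<|L(X)|\le t)\le C_0t^\alpha$.
\end{assumption}

\begin{assumption}\label{ass:bounded}
For all $x$, we have $s_x'\le s'$, $s_x''\le s''$, $s_x^f\le s^f$ and
$\|\beta^*(x)\|_{\ell_1}\le C_{\beta^*}$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:Omega} and~\ref{ass:d}, for $n$ large enough,
\begin{equation}\label{eq:main1}
\begin{split}
\mathcal E(\wh\delta_n)\le{}&\PP(X\notin A)+\EE[4s_X'+4s_X''+9]\,n^{-\gamma/2}\\
&+\tfrac12\EE\big[|L(X)|\,\1\{X\in A,\ |L(X)|\le\Delta(X)\}\big].
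\end{split}
\end{equation}
If Assumptions~\ref{ass:margin} and~\ref{ass:bounded} hold as well, then
\begin{equation}\label{eq:main2}
\begin{split}
\mathcal E(\wh\delta_n)\le{}&\PP(X\notin A)+(4s'+4s''+9)\,n^{-\gamma/2}\\
&+\frac{C_0}2\Big\{J_0\big[C_{\beta^*}+s'M\sqrt{\log n}+s^f\big]
(\log n)^{3/4}n^{-(1/2-\gamma/4)}\Big\}^{\alpha+1}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:pf2}.
\end{proof}

Theorem~\ref{thm:main} contains both inequalities of \cite[Theorem~2.12]{ZW}.
To obtain them, enlarge the coefficients $4,4,9$ to $6,9,11$, and bound the last
expectation in \eqref{eq:main1} by $\EE[\Delta(X)\1\{|L(X)|\le\Delta(X)\}]$. As
noted in \cite{ZW}, the choice $\gamma=2(\alpha+1)/(\alpha+3)$ gives the last
two terms of \eqref{eq:main2} the common order $n^{-(\alpha+1)/(\alpha+3)}$ in
$n$, up to logarithms.

The theorem depends on $\wh\Omega$ only through \eqref{eq:Omega} below. It
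therefore holds for any estimator that satisfies \eqref{eq:Omega} with
probability $1-q$ for some absolute constant $J_2$, which is the form in which
\cite{ZW} uses $\wh\Omega$.

\section{Study of the copula part}\label{sec:cop}

\subsection{The normal scores and $\Delta\alpha$}

A deterministic lemma turns relative errors in a probability into absolute
errors in its normal score.

\begin{lemma}\label{lem:quantile}
Let $0<u<1$. Then $|\Phi^{-1}(u)|\le\sqrt{2\log(1/\la u\ra)}$. If
$|\wh u-u|\le\delta\la u\ra$ with $\delta\le1/3$, then
$|\Phi^{-1}(\wh u)-\Phi^{-1}(u)|\le2\delta$.
\end{lemma}

\begin{proposition}\label{prop:alpha}
Let $x\in A$. With probability at least $1-4(s_x'+s_x''+1)q$, all of the
following hold:
\begin{itemize}
\item[(a)] $\wt\Delta\alpha_i(x_i)=0$ for $i\notin S_x''$;
\item[(b)] $\wt\Delta\alpha_i(x_i)=\wh\alpha_{i|0}(x_i)-\wh\alpha_{i|1}(x_i)$
for $i\in S_x''$;
\item[(c)] $|\alpha_{i|y}(x_i)|\le\sqrt{2\log n}$ and
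$|\wh\alpha_{i|y}(x_i)-\alpha_{i|y}(x_i)|\le2\epsilon$ for $i\in S_x'\cup S_x''$
and $y=0,1$.
\end{itemize}
\end{proposition}

\subsection{The precision matrix}

\begin{proposition}\label{prop:Omega}
With probability at least $1-q$,
\begin{equation}\label{eq:Omega}
\|\wh\Omega-\Omega\|_\infty\le J_2\kappa Ms\lambda .
\end{equation}
Whenever \eqref{eq:Omega} holds, $\wt\Omega$ obeys the same bound, and
$\wt\Omega-I_d$ vanishes wherever $\Omega-I_d$ does.
\end{proposition}

\subsection{The copula part}

The two propositions combine as follows.

\begin{corollary}\label{cor:cop}
Let $x\in A$. With probability at least $1-(4s_x'+4s_x''+5)q$,
\[
\big|[(\wh\alpha_0+\wh\alpha_1)^T\wh\beta-(\alpha_0+\alpha_1)^T\beta^*](x)\big|
\le4\epsilon\|\beta^*(x)\|_{\ell_1}+15\,\epsilon\,s_x'M\sqrt{\log n}.
\]
\end{corollary}

The four statements of this section are proved in Section~\ref{sec:pf3}.

\section{Study of the naive Bayes part}\label{sec:nb}

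\subsection{The tuning parameters}

The choices in Section~\ref{sec:tuning} enter the proof only through two
inequalities. Put
$k_i=\max\{\|K_i\|_{L^2}^2,\ \epsilon\|K_i\|_{L^\infty}/3\}$.

\begin{lemma}\label{lem:tuning}
For both types of coordinate, and for all $y$ and $t$,
\begin{equation}\label{eq:tuning}
|\EE\wh f_{i|y}(t)-f_{i|y}(t)|\le\tfrac12\epsilon\fl,\qquad
nh_i\epsilon^2\fl\ge24\,k_i\log(d/q).
\end{equation}
\end{lemma}

The second inequality determines how large $J$ must be. The proof of
\cite[Theorem~4.2]{ZW} needs it with $32k_i\log(2d/q)$ on the right, so we ask
no more of $J$.

\subsection{The naive Bayes part}

\begin{proposition}\label{prop:nb}
Let $x\in A$. With probability at least $1-4q$,
\[
\sum_i|\wt\Delta\log f_i(x_i)-\Delta\log f_i(x_i)|\le5\epsilon s_x^f .
\]
\end{proposition}

Both statements are proved in Section~\ref{sec:pf4}.

\section{Proofs for Section~\ref{sec:rule}}\label{sec:pf2}

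\subsection{Proof of Theorem~\ref{thm:main}}

Let $\eta(x)=\PP(Y=1\mid X=x)=1/(1+e^{L(x)})$. By the standard identity
\cite[Theorem~2.2]{DGL},
\[
\mathcal E(\wh\delta_n)
=\EE\big[|2\eta(X)-1|\,\1\{\wh\delta_n(X)\ne\delta^*(X)\}\big].
\]
Moreover $|2\eta-1|=\tanh(|L|/2)\le\min\{1,|L|/2\}$. Condition on $X=x$. If
$x\notin A$, bound the integrand by $1$. If $x\in A$, bound it by $1$ off the
event of Corollary~\ref{cor:point}. On that event,
$\wh\delta_n(x)\ne\delta^*(x)$ forces
$|L(x)|\le|\wh L(x)-L(x)|\le\Delta(x)$, so the integrand is at most
$\frac12|L(x)|\1\{|L(x)|\le\Delta(x)\}$. This proves \eqref{eq:main1}.

Under Assumption~\ref{ass:bounded}, $\Delta(x)$ is at most the quantity
$\bar\Delta$ in braces in \eqref{eq:main2}. The last expectation in
\eqref{eq:main1} is then at most
$\bar\Delta\,\PP(0<|L(X)|\le\bar\Delta)\le C_0\bar\Delta^{\alpha+1}$. \qed

\section{Proofs for Section~\ref{sec:cop}}\label{sec:pf3}

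In this section and the next, functions are evaluated at the fixed point $x$,
or at $x_i$, and the argument is suppressed.

\subsection{Proof of Lemma~\ref{lem:quantile}}

Let $0<v<1$ and $z=|\Phi^{-1}(v)|$. By \eqref{eq:tail},
$\la v\ra\le\frac12e^{-z^2/2}=\sqrt{\pi/2}\,\phi(z)$. This gives the first
claim, and also $(\Phi^{-1})'(v)=1/\phi(z)\le\sqrt{\pi/2}/\la v\ra$. For $v$
between $u$ and $\wh u$ we have $\la v\ra\ge\frac23\la u\ra$. The mean value
theorem now bounds the difference by $\frac32\sqrt{\pi/2}\,\delta\le2\delta$.
\qed

\subsection{Proof of Proposition~\ref{prop:alpha}}

Put $m_i=1$ for $i\in S_x'\cup S_x''$, and $m_i=d$ otherwise. Apply
\eqref{eq:bern} to the sample mean $\wh F_{i|y}$, with $b=1$,
$\sigma^2=\max\{\la F_{i|y}\ra,g\}$ and $t=\bd_{m_i}\sigma^2$. It shows that
\begin{equation}\label{eq:eventF}
|\wh F_{i|y}-F_{i|y}|<\bd_{m_i}\max\{\la F_{i|y}\ra,g\}
\end{equation}
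fails with probability at most $2\exp(-n\bd_{m_i}^2g/3)=2q/m_i$. The sum over
$i$ and $y$ is at most $4(s_x'+s_x''+1)q$. Assume from now on that
\eqref{eq:eventF} holds for all $i$ and $y$.

If both $\la F_{i|0}\ra$ and $\la F_{i|1}\ra$ are at least $g$, then
\eqref{eq:ratio} applies to $F_{i|y}$ and to $1-F_{i|y}$, and gives
\begin{equation}\label{eq:D}
|D(\wh F_{i|0},\wh F_{i|1})-D(F_{i|0},F_{i|1})|\le\theta(\bd_{m_i}).
\end{equation}

(a) Here $F_{i|0}=F_{i|1}=F_i$. If $\la F_i\ra<g$, then $\la\wh F_i\ra\le2g$,
and the first condition in \eqref{eq:testF} holds. Otherwise \eqref{eq:D} gives
the second condition.

(b) By (A1), $\la\wh F_{i|y}\ra\ge8(1-\bd_1)g>4g$ for both $y$, so the first
condition in \eqref{eq:testF} fails. By (A1) and \eqref{eq:D} with $m_i=1$, so
does the second.

(c) We have $\la F_{i|y}\ra\ge g\ge1/n$. For $i\in S_x''$ this follows from
(A1). For $i\in S_x'$ it follows from (A2) and \eqref{eq:tail}, since $a_n\ge1$
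gives $\Phi(-a_n)\ge g_n\ge g$. Now apply Lemma~\ref{lem:quantile} with
$\delta=\bd_1\le\epsilon$. \qed

\subsection{Proof of Proposition~\ref{prop:Omega}}

Fix $y$ and $k<\ell$. The statistic $\wh T^y_{k\ell}$ depends only on ranks, so
it is Kendall's tau of a bivariate normal sample with correlation
$\Sigma_{k\ell}$. It equals the average of Kendall's tau over all subsamples of
size $20$. Hence it is a $U$-statistic of order $20$, and by \eqref{eq:esscher}
we may take $\sigma^2=1/38$ and $b=2$. (Order $2$ would require a larger
$\lambda$.) For $t=2\lambda/\pi$, which tends to zero, the exponent in
\eqref{eq:bern} is
\[
\Big\lfloor\frac n{20}\Big\rfloor\frac{38t^2}3
=(1+o(1))\frac{152}{15\pi^2}\log\frac{2d^2}q\ \ge\ \log\frac{2d^2}q
\]
for large $n$, because $152/15>\pi^2$. So
$|\wh T^y_{k\ell}-\frac2\pi\arcsin\Sigma_{k\ell}|\ge t$ has probability at most
$q/d^2$. The sine is $1$-Lipschitz, and $\wh\Sigma$ has unit diagonal almost
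surely. A union bound therefore gives $\|\wh\Sigma-\Sigma\|_{\max}\le\lambda$
with probability at least $1-q$. We work on this event.

Let $\omega=\Omega e_j$, let $(\wh\omega,\wh w)$ solve \eqref{eq:lp}, and put
$v=\wh\omega-\omega$. The pair $(\omega,\|\omega\|_{\ell_1})$ is feasible, so
$\|\wh\omega\|_{\ell_1}+c\wh w\le(1+c)\|\omega\|_{\ell_1}$. Since
$\|\wh\omega\|_{\ell_1}\le\wh w$ and $c\le1$, this implies
\[
\|\wh\omega\|_{\ell_1}\le\|\omega\|_{\ell_1},\qquad
\wh w+\|\wh\omega\|_{\ell_1}\le(1+1/c)M .
\]
By the first inequality, at least half of $\|v\|_{\ell_1}$ lies on the support
of $\omega$. By the second,
\[
\|\Sigma v\|_{\ell_\infty}=\|\Sigma\wh\omega-e_j\|_{\ell_\infty}
\le\lambda(\wh w+\|\wh\omega\|_{\ell_1})\le(1+1/c)M\lambda .
\]
Consequently
\[
\|v\|_{\ell_1}^2\le4s\|v\|_{\ell_2}^2\le4s\kappa\,v^T\Sigma v
\le4(1+1/c)\kappa Ms\lambda\,\|v\|_{\ell_1}.
\]
Thus $\|\wh\Omega'-\Omega\|_\infty\le\frac12J_2\kappa Ms\lambda$. Since $\Omega$
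is symmetric, $\|\wh\Omega-\wh\Omega'\|_\infty\le\|\Omega-\wh\Omega'\|_\infty$,
and \eqref{eq:Omega} follows.

Under \eqref{eq:Omega}, each entry of $\wh\Omega$ is within $\tau_n$ of its
target. By Assumption~\ref{ass:Omega}, thresholding then keeps the entries at
which $\Omega-I_d$ is nonzero and replaces all others by their true values. \qed

\subsection{Proof of Corollary~\ref{cor:cop}}

Work on the events of Propositions~\ref{prop:alpha} and~\ref{prop:Omega}. Both
$\wh\beta$ and $\beta^*$ vanish off $S_x'$. Since
$2\sqrt{2\log n}+4\epsilon\le3\sqrt{\log n}$, we have
\[
\|\wt\Delta\alpha-\Delta\alpha\|_{\ell_\infty}\le4\epsilon,\qquad
\|\wt\Delta\alpha\|_{\ell_\infty}\le3\sqrt{\log n}.
\]
Write
$\wh\beta-\beta^*=(\Omega-I_d)(\wt\Delta\alpha-\Delta\alpha)
+(\wt\Omega-\Omega)\wt\Delta\alpha$. By \eqref{eq:large},
\[
\|\wh\beta-\beta^*\|_{\ell_\infty}
\le4M\epsilon+3J_2\kappa Ms\lambda\sqrt{\log n}\le5M\epsilon .
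\]
Let $v=\alpha_0+\alpha_1$ and $\wh v=\wh\alpha_0+\wh\alpha_1$. For $i\in S_x'$
we have $|\wh v_i-v_i|\le4\epsilon$ and $|\wh v_i|\le3\sqrt{\log n}$. The claim
follows from
\[
\wh v^T\wh\beta-v^T\beta^*
=\sum_{i\in S_x'}\big[(\wh v_i-v_i)\beta_i^*+\wh v_i(\wh\beta_i-\beta_i^*)\big].
\tag*{\qed}
\]

\section{Proofs for Section~\ref{sec:nb}}\label{sec:pf4}

\subsection{Proof of Lemma~\ref{lem:tuning}}

Note that $\epsilon/r_n$ depends only on $\gamma$, and that
$\log(d/q)\le(C_d+1)\log n$.

For a coordinate of H\"older type, the Taylor bound
\cite[Proposition~1.2]{Tsybakov} shows that the bias is at most
\[
\frac{Q_ih_i^{\nu_i}}{l!}\int|u|^{\nu_i}|K_i(u)|\,du
\le\frac{2Q_i\|K_i\|_{L^\infty}}{l!}h_i^{\nu_i}=\frac{\epsilon\fl}{c_+}.
\]
The definitions of $h_i$ and $\fl$ give
$nh_i\epsilon^2\fl\ge J(\epsilon/r_n)^{2+1/\nu_i}k_i\log n$, which suffices for
large $J$.

For a coordinate of super-smooth type, let $l=\lceil\log n\rceil$. For large $n$
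we have $c_l\le1$, $h_i\le e^{-2}$ and $\epsilon\fl\ge1/n$. So the bias is at
most $n^{-2}\le\epsilon\fl/2$. Also $k_i\le l$ for large $n$, because
$\epsilon\sqrt l\to0$. Finally,
$nh_i\epsilon^2\fl=J(\epsilon/r_n)^2\log^2n$, which suffices for large $J$. \qed

\subsection{Proof of Proposition~\ref{prop:nb}}

Fix $i$ and $y$, and let $p=\max\{f_{i|y},\fl\}$. The estimator $\wh f_{i|y}$ is
the mean of $n$ independent copies of $\xi=h_i^{-1}K_i((X_i^{y,1}-x_i)/h_i)$.
By (A3) and the support of $K_i$, we have $\EE\xi^2\le2k_ip/h_i$. Apply
\eqref{eq:bern} with $\sigma^2=2k_ip/h_i$, $b=2\|K_i\|_{L^\infty}/h_i$ and
$t=\epsilon p/2$. The condition $bt\le\frac32\sigma^2$ holds by the definition
of $k_i$. Together with the bias bound in \eqref{eq:tuning}, this shows that
\begin{equation}\label{eq:eventf}
|\wh f_{i|y}-f_{i|y}|<\epsilon\max\{f_{i|y},\fl\}
\end{equation}
fails with probability at most $2\exp\{-nh_i\epsilon^2p/(24k_i)\}\le2q/d$. So,
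with probability at least $1-4q$, \eqref{eq:eventf} holds for all $i$ and $y$.
Assume that it does.

Let $i\notin S_x^f$, so that $f_{i|0}=f_{i|1}=f_i$. If $f_i<\fl$, then
$\wh f_i\le2\fl$, and the first condition in \eqref{eq:testf} holds. Otherwise
\eqref{eq:ratio} gives the second condition. In either case
$\wt\Delta\log f_i=0=\Delta\log f_i$.

Let $i\in S_x^f$. By (A4), $\wh f_{i|y}>(1-\epsilon)f_{i|y}\ge3\fl$ for both
$y$, so the first condition in \eqref{eq:testf} fails. Thresholding therefore
moves $\log(\wh f_{i|0}/\wh f_{i|1})$ by at most $2\epsilon/(1-\epsilon)$. By
\eqref{eq:ratio}, this log ratio is within $2\epsilon/(1-\epsilon)$ of
$\Delta\log f_i$. The error in coordinate $i$ is thus at most
$4\epsilon/(1-\epsilon)\le5\epsilon$. \qed

\end{document}
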